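\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Two bubbles maximize third eigenvalue]{Two bubbles maximize the third eigenvalue on the sphere: Paneitz operator and weighted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among conformal metrics of given volume on the $4$-sphere, the third eigenvalue of the Paneitz operator is smaller than that of two disjoint round spheres of equal size, and this bound is sharp. The same holds in every dimension for the conformally covariant operator of critical order, extending Nadirashvili's theorem on the $2$-sphere. The folded trial functions that work on surfaces have infinite energy in higher dimensions. We replace them by sphere-valued sums of two M\"obius maps, and obtain orthogonality from the reflection-symmetric degree method of Karpukhin--Stern and Kim--Laugesen. The method also identifies the density that maximizes the third eigenvalue of the weighted Laplacian on spheres of dimension $3$ to $6$, answering a question of Vinokurov.
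\end{abstract}

\maketitle

\section{\bf Introduction}

A conformal metric $g=e^{2\varphi}g_0$ on the unit sphere $(\Sp^n,g_0)$ determines the eigenvalue problem
\[
Pu=\lambda\rho u \quad\text{on } \Sp^n, \qquad \rho=e^{n\varphi},
\]
where $P$ is the operator of order $n$ that multiplies spherical harmonics of degree $j$ by $j(j+1)\cdots(j+n-1)$. It is the Dirichlet-to-Neumann map of the disk when $n=1$, the Laplacian $-\Delta$ when $n=2$, and the Paneitz operator $\Delta^2-2\Delta$ when $n=4$. For even $n$, the operator $e^{-n\varphi}P$ is the critical GJMS operator of $g$ \cite{GJMS,Br}, and for odd $n$ it is the pseudodifferential analogue. We number the eigenvalues $0=\lambda_1(g)<\lambda_2(g)\le\lambda_3(g)\le\cdots$, and write $\sigma_n$ for the volume of $\Sp^n$.

Geometrically, $P$ governs the $Q$-curvature just as the Laplacian of a surface governs the Gauss curvature. Its quadratic form is conformally invariant, and the products $\lambda_k(g)\Vol(g)$ are scale invariant.

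Hersch's argument \cite{H} shows that the round metric maximizes the second eigenvalue: $\lambda_2(g)\Vol(g)\le n!\,\sigma_n$. For the third eigenvalue, the sharp bound is $4\pi$ when $n=1$ \cite{HPS,GP} and $16\pi$ when $n=2$ \cite{N,P}. To our knowledge it has remained open in every dimension $n\ge3$. We determine it.

\begin{theorem}[Third GJMS eigenvalue is maximal for two spheres]\label{th:main}
Let $n\ge1$. Every smooth conformal metric $g$ on $\Sp^n$ satisfies
\[
\lambda_3(g)\Vol(g)<2\,n!\,\sigma_n .
\]
The bound is approached as $\beta\nearrow1$ by the metrics with volume density
\[
\rho_\beta(x)=\Big(\frac{\sqrt{1-\beta^2}}{1+\beta x_{n+1}}\Big)^{n}+\Big(\frac{\sqrt{1-\beta^2}}{1-\beta x_{n+1}}\Big)^{n}.
\]
\end{theorem}

The right side is the value for two disjoint round spheres of equal size. For the Paneitz operator on $\Sp^4$, the theorem says $\lambda_3(g)\Vol(g)<128\pi^2$.

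Another way to carry the problem on $\Sp^2$ to higher dimensions is to keep the Laplacian and give up conformal invariance. For a continuous density $\rho$ that is positive almost everywhere, let $0=\nu_1(\rho)<\nu_2(\rho)\le\cdots$ be the eigenvalues of
\[
-\Delta u=\nu\rho u\quad\text{on }\Sp^n .
\]
Karpukhin and Stern \cite{KS2} showed that constant densities maximize $\nu_2(\rho)\int\rho\,dV$. Vinokurov \cite{V1} proved for $n\ge3$ that
\[
\nu_3(\rho)\int_{\Sp^n}\rho\,dV\le\frac{(n-1)^2}{n-2}\,\sigma_n ,
\]
and that this constant is sharp exactly when $n\ge7$. For $3\le n\le6$ he showed that the maximum is realized by the energy density of some smooth harmonic map into a sphere, and he asked which maps do so \cite[Section 1.2]{V1}.

To state the answer, fix $p\in\Sp^n$ and use the coordinates
\begin{equation}\label{eq:coords}
x=\omega\sech\tau+p\tanh\tau,\qquad \tau\in\R,\quad \omega\in\Sp^n\cap p^\perp .
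\end{equation}
A continuous function $\psi:\R\to[-\pi/2,\pi/2]$, which we call a \emph{profile}, defines a map into $\Sp^n$ by
\begin{equation}\label{eq:U}
U_{\psi,p}(x)=\omega\cos\psi(\tau)+p\sin\psi(\tau).
\end{equation}
This map is harmonic away from $\pm p$ when
\begin{equation}\label{eq:ode}
\psi''-(n-2)(\tanh\tau)\,\psi'+(n-1)\sin\psi\cos\psi=0 .
\end{equation}
For $3\le n\le6$ there is, up to sign, exactly one solution $\psi_*$ that takes values in $(-\pi/2,\pi/2)$ and has precisely two zeros (Proposition \ref{pr:profile}). Then $U_*=U_{\psi_*,p}$ is a smooth harmonic map of degree zero, with one bubble at each pole. It belongs to the family found by Bizo\'n and Chmaj \cite{BC}.

\begin{theorem}[Third weighted eigenvalue is maximal for the Bizo\'n--Chmaj map]\label{th:weighted}
If $3\le n\le6$ then
\[
\nu_3(\rho)\int_{\Sp^n}\rho\,dV\le\int_{\Sp^n}|\nabla U_*|^2\,dV .
\]
Equality holds if and only if $\rho$ is a constant multiple of $|\nabla U_*|^2$, for some choice of $p$. The only sphere-valued harmonic maps having this energy density are the compositions of $U_*$ with linear isometries.
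\end{theorem}

Neither theorem addresses the higher eigenvalues. When $n=1$ or $2$, the eigenvalue $\lambda_{k+1}$ is maximized by $k$ equal bubbles for every $k$ \cite{HPS,GP,KNPP}. We do not know whether that is so for $n\ge3$ and $k\ge3$.

\subsection*{Plan of the paper}
Section \ref{sec:proofs} deduces both theorems from the results that follow it. The key tool comes from Kim and Laugesen's work on the third Robin eigenvalue \cite{KL}, which builds on Karpukhin and Stern \cite[Lemma 4.2]{KS1}: all parameters of the trial function are chosen in one step, and a reflection symmetry forces the orthogonality equations to have a solution. In \cite{KL} this removes a monotonicity requirement on the trial function. Here it allows us to dispense with the fold itself.

Section \ref{sec:trial} constructs the trial functions. A folded map has a crease, and so lies outside the form domain $H^{n/2}$ of $P$ when $n\ge3$. Our smooth substitute is a linear combination of two M\"obius maps and a constant, as shown by identity \eqref{eq:key}, and its energy can be estimated in one line.

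Section \ref{sec:orth} verifies the reflection symmetry and obtains orthogonality. Section \ref{sec:degree} proves the version of the degree lemma that we need. Appendix \ref{sec:profile} solves the one-dimensional problem behind Theorem \ref{th:weighted}.

\subsection*{Literature on upper bounds for the third eigenvalue}
Folding was introduced by Nadirashvili \cite{N} on the $2$-sphere. It was adapted to planar domains by Girouard, Nadirashvili and Polterovich \cite{GNP}, and to all Euclidean domains by Bucur and Henrot \cite{BH}. Petrides \cite{P} proved the first degree lemma for reflection-symmetric maps of spheres. Kim used it to obtain the two-sphere theorem for the Laplace--Beltrami operator of a conformal metric in all dimensions \cite{K22}, and later gave another proof of the Karpukhin--Stern lemma \cite{K24}. Vinokurov \cite{V2} applied that lemma to weighted Neumann and Steklov eigenvalues of Euclidean domains.

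Extremal metrics for the Paneitz operator are studied by P\'erez-Ayala \cite{PA}, and for critical GJMS operators by Kim \cite{K26}.

\section{\bf Proofs of Theorems \ref{th:main} and \ref{th:weighted}}\label{sec:proofs}

Integrals are over $\Sp^n$ with the round volume element unless indicated otherwise. Write $\cP(u,v)=\int u\cdot Pv$ and $\cP(u)=\cP(u,u)$, for scalar or vector-valued functions. We use the standard facts \cite{Be,Br} that
\begin{equation}\label{eq:invariance}
\cP(u\circ\phi,v\circ\phi)=\cP(u,v)\qquad\text{and}\qquad Px_i=n!\,x_i ,
\end{equation}
where $\phi$ is any conformal diffeomorphism of $\Sp^n$.

Let $f$ be a second eigenfunction. Then $\lambda_3$ is the minimum of $\cP(u)/\int u^2\rho$ over nonzero $u\in H^{n/2}$ that are orthogonal in $L^2(\rho)$ to $1$ and $f$. If all components of a map $\Phi:\Sp^n\to\Sp^n$ satisfy these conditions, then summing over the components gives
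\begin{equation}\label{eq:rayleigh}
\lambda_3\int\rho\le\cP(\Phi).
\end{equation}
The same holds for $\nu_3$, with $H^1$ and $\int|\nabla\Phi|^2$ in place of $H^{n/2}$ and $\cP(\Phi)$.

\subsection*{Proof of Theorem \ref{th:main}}
Apply Proposition \ref{pr:orth} to the family of smooth folds \eqref{eq:smoothfold}. It provides a map $\Phi=U_{\psi,p}\circ M_w$ that is orthogonal to $1$ and $f$, where $\psi$ belongs to the family and $M_w$ is a conformal diffeomorphism. By \eqref{eq:rayleigh}, \eqref{eq:invariance} and Lemma \ref{le:energy},
\[
\lambda_3(g)\Vol(g)\le\cP(\Phi)=\cP(U_{\psi,p})<2\,n!\,\sigma_n .
\]

For sharpness, let $p$ be the north pole. With the maps $A_\beta$ and $R_p$ of Section \ref{sec:trial}, put $\phi_1=A_\beta$ and $\phi_2=A_\beta\circ R_p$. The density $\rho_\beta$ is the sum of their Jacobians, and so $\int\rho_\beta=2\sigma_n$.

Let $\mathcal H$ be $H^{n/2}$ modulo constants, with inner product $\cP$. The operators $\Pi_iu=u\circ\phi_i^{-1}$ are unitary on $\mathcal H$. Subtracting the mean defines a compact operator $K:\mathcal H\to L^2$ of norm $(n!)^{-1/2}$. If $u\in H^{n/2}$ satisfies the two linear conditions $\int u\circ\phi_i^{-1}=0$, then
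\[
\int u^2\rho_\beta=\|Bu\|^2,\qquad\text{where } B=(K\Pi_1,K\Pi_2).
\]
The diagonal blocks of $BB^*$ equal $KK^*$, and the other two are $K\Pi_1\Pi_2^{-1}K^*$ and its adjoint.

As $\beta\nearrow1$, the map $\phi_2\circ\phi_1^{-1}$ converges almost everywhere to the constant $p$. Hence for smooth $u$ and $v$,
\[
\cP(\Pi_1\Pi_2^{-1}u,v)=\int(u\circ\phi_2\circ\phi_1^{-1})\,Pv\to u(p)\int Pv=0 .
\]
Thus $\Pi_1\Pi_2^{-1}\to0$ weakly. Since $K$ is compact, the off-diagonal blocks tend to $0$ in norm, and $\|B\|^2\le1/n!+o(1)$. The max-min principle gives $\lambda_3\ge n!-o(1)$. \qed

\subsection*{Proof of Theorem \ref{th:weighted}}
Apply Proposition \ref{pr:orth} to the family in Proposition \ref{pr:profile}(c), this time with the trial maps $\Phi=M_w\circ U_{\psi,p}$. By Lemma \ref{le:transverse} and Proposition \ref{pr:profile}(c),
\[
\nu_3(\rho)\int\rho\le\int|\nabla\Phi|^2\le\int|\nabla U_{\psi,p}|^2\le\int|\nabla U_*|^2 .
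\]
Proposition \ref{pr:profile}(b) shows that equality holds for $\rho=|\nabla U_*|^2$.

Conversely, suppose equality holds. The last inequality forces $\psi=\pm\psi_*$, and the middle one then forces $w=0$. Equality in the first makes each component of $U_*$ an eigenfunction, so that $-\Delta U_*=\nu_3\rho\,U_*$. Taking the dot product with $U_*$ gives $\nu_3\rho=|\nabla U_*|^2$.

Finally, if $u$ is a sphere-valued harmonic map with $|\nabla u|^2=|\nabla U_*|^2$, then Proposition \ref{pr:profile}(b) gives $u=LU_*$ for a linear map $L$. The image of $U_*$ contains an open subset of $\Sp^n$, on which $|Ly|=1$. Hence $L$ is an isometry. \qed

\section{\bf M\"obius transformations, profiles, and trial functions}\label{sec:trial}

\subsection*{M\"obius transformations}
For $w\in\R^{n+1}$ with $|w|<1$, let
\[
M_w(x)=w+\frac{(1-|w|^2)(x+w)}{|x+w|^2},\qquad x\in\Sp^n .
\]
This conformal diffeomorphism multiplies lengths by $(1-|w|^2)/|x+w|^2$. When $|w|=1$ we set $M_w\equiv w$. Then $M_w(x)$ is continuous in $(w,x)$ except where $x=-w$.

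Let $R_p$ be reflection in the hyperplane $p^\perp$. It commutes with $M_w$ whenever $w\perp p$.

Writing $x=x'+zp$ with $x'\perp p$, we also use the M\"obius maps along the axis:
\[
A_\beta(x)=\frac{\sqrt{1-\beta^2}\,x'+(z+\beta)p}{1+\beta z},\qquad -1<\beta<1 .
\]
The map $A_\beta$ multiplies lengths by $\sqrt{1-\beta^2}/(1+\beta z)$. In the coordinates \eqref{eq:coords} it translates $\tau$ by $\tanh^{-1}\beta$.

\subsection*{Families of profiles}
A family of profiles $\psi_{a,b}$, indexed by the compact square $(a,b)\in[-\infty,\infty]^2$, is called \emph{admissible} if
\begin{enumerate}
\item[(i)] $\psi_{a,b}(\tau)$ is continuous in $(a,b,\tau)$,
\item[(ii)] $\psi_{-b,-a}(\tau)=\psi_{a,b}(-\tau)$,
\item[(iii)] $\psi_{-\infty,c}=-\psi_{c,\infty}$ for all $c\in[-\infty,\infty]$,
\item[(iv)] $\psi_{a,b}\equiv-\pi/2$ when $a=\infty$ or $b=-\infty$.
\end{enumerate}

\subsection*{Smooth folds}
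The family
\begin{equation}\label{eq:smoothfold}
\psi_{a,b}(\tau)=\frac\pi2-2\arctan\big(e^{a-\tau}+e^{\tau-b}\big)
\end{equation}
is admissible by inspection. Replacing the sum of the two exponentials by their maximum would give the usual folded M\"obius maps. The sum removes the crease and keeps the sharp energy bound.

\begin{lemma}[Energy of a smooth fold]\label{le:energy}
For each profile $\psi$ in \eqref{eq:smoothfold}, the map $U=U_{\psi,p}$ is smooth and $\cP(U)<2\,n!\,\sigma_n$.
\end{lemma}

\begin{proof}
If $a$ or $b$ is infinite then $U$ is a constant or a conformal diffeomorphism, and $\cP(U)$ equals $0$ or $n!\,\sigma_n$.

Otherwise, since translation in $\tau$ is conformal, we may assume $b=-a$. Put $\ell=e^{-a}/2$. The sum in \eqref{eq:smoothfold} equals $(\cosh\tau)/\ell=1/(\ell|x'|)$, and so
\[
U(x)=\frac{2\ell x'+(\ell^2|x'|^2-1)p}{1+\ell^2|x'|^2}.
\]
Choose $\beta=\ell/\sqrt{1+\ell^2}\in(0,1)$. Then $1+\ell^2|x'|^2=(1+\ell^2)(1-\beta^2z^2)$, while
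\[
A_\beta(x)+A_\beta(R_px)=\frac{2\sqrt{1-\beta^2}\,x'+2\beta|x'|^2p}{1-\beta^2z^2}.
\]
Comparing these formulas yields the identity
\begin{equation}\label{eq:key}
U=\beta\,(A_\beta+A_\beta\circ R_p)-p .
\end{equation}
For any conformal diffeomorphism $\phi$, formula \eqref{eq:invariance} and $|U|=1$ imply
\[
\cP(U,\phi)=n!\int U(\phi^{-1}(y))\cdot y\,dV(y)\le n!\,\sigma_n .
\]
Since $P$ annihilates constants, \eqref{eq:key} gives $\cP(U)\le2\beta\,n!\,\sigma_n$.
\end{proof}

\subsection*{Trial functions}
Given a profile $\psi$, an axis $p\in\Sp^n$, and $w\perp p$ with $|w|\le1$, our trial maps are
\begin{equation}\label{eq:trial}
\Phi^{\mathrm I}=U_{\psi,p}\circ M_w\qquad\text{and}\qquad\Phi^{\mathrm{II}}=M_w\circ U_{\psi,p}.
\end{equation}
The first type suits the conformally invariant form $\cP$. The second suits the Dirichlet integral, for the following reason.

\begin{lemma}[Transverse M\"obius maps lower the energy]\label{le:transverse}
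Let $n\ge3$, and suppose $U=U_{\psi,p}\in H^1$. If $w\perp p$ and $0<|w|<1$ then
\[
\int|\nabla(M_w\circ U)|^2\le\int\frac{|\nabla U|^2}{1+c_1^2\sin^2\psi},\qquad c_1=\frac{2|w|}{1-|w|^2}.
\]
\end{lemma}

\begin{proof}
Let $c_0=\sqrt{1+c_1^2}$ and $\omega_1=\omega\cdot w/|w|$. At the point $U(x)$, the map $M_w$ multiplies lengths by $J=(c_0+c_1\omega_1\cos\psi)^{-1}$. Put
\[
\kappa^2=c_0^2-c_1^2\cos^2\psi=1+c_1^2\sin^2\psi .
\]
For fixed $\tau$, the function $\kappa J$ of $\omega$ is the length factor of a M\"obius map of $\Sp^{n-1}$. Hence $(\kappa J)^{n-1}$ has mean value $1$. Since $n-1\ge2$, H\"older's inequality shows that $J^2$ has mean value at most $\kappa^{-2}$. The lemma follows because $|\nabla U|^2$ depends only on $\tau$.
\end{proof}

\section{\bf Orthogonality of trial functions}\label{sec:orth}

\begin{proposition}[Existence of an orthogonal trial map]\label{pr:orth}
Let $\rho\ge0$ and $f$ be bounded measurable functions with $\int\rho>0$, and let $\psi_{a,b}$ be an admissible family. Fix one of the two types in \eqref{eq:trial}, with $n\ge2$ for the second type. Then for some $(a,b)$, some $p$, and some $w\perp p$ with $|w|<1$, the trial map $\Phi$ built from $\psi_{a,b}$ satisfies
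\[
\int\Phi\,\rho=\int\Phi\,f\rho=0 .
\]
\end{proposition}

\begin{proof}
We first reindex the family by a $2$-sphere. Set
\[
\zeta=(e^{a/2}+ie^{-b/2})^2,\qquad \xi_0=\frac{1-|\zeta|^2}{1+|\zeta|^2},\qquad \xi_1+i\xi_2=\frac{2\zeta}{1+|\zeta|^2}.
\]
The square is mapped continuously onto the hemisphere $\{\xi_2\ge0\}$ of $\Sp^2$. The map is injective except that the two edges in (iv) collapse to the point $\zeta=\infty$. So the family descends continuously to the hemisphere.

The points $(c,\infty)$ and $(-\infty,c)$ go to $\zeta=e^c$ and $\zeta=-e^{-c}$, which are antipodal points of the equator. By (iii), the family extends continuously to $\Sp^2$ with $\psi_{-\xi}=-\psi_\xi$. Condition (ii) becomes
\[
\psi_{\xi^*}(\tau)=\psi_\xi(-\tau),\qquad\text{where } \xi^*=(\xi_0,-\xi_1,\xi_2).
\]

Normalize $\int\rho=1$. On the parameter space
\[
\cN=\{(p,w,\xi): p\in\Sp^n,\ w\perp p,\ |w|\le1,\ \xi\in\Sp^2\},
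\]
define a vector field with values in $\R^{n+1}\times\R^{n+1}$ by
\[
V=(V_1,V_2)=\Big(\int\Phi\,\rho,\ \int\Phi\,f\rho\Big),
\]
where $\Phi$ is built from $\psi_\xi$, $p$ and $w$.

The field is continuous by dominated convergence, because at each point of $\cN$ the value $\Phi(x)$ is continuous in the parameters for almost every $x$. For the first type, the exceptional $x$ are those with $M_w(x)=\pm p$ or $x=-w$. For the second type they are the poles and, when $|w|=1$, the meridian $\omega=-w$.

Next we check the symmetry. Changing $\psi$ to $-\psi$ in \eqref{eq:U} changes $U$ to $R_p\circ U$. Changing $p$ to $-p$ reverses $\tau$, so changing $(p,\xi)$ to $(-p,\xi^*)$ has the same effect. Since $R_p$ commutes with $M_w$, we obtain
\begin{equation}\label{eq:refsym}
V(p,w,-\xi)=V(-p,w,\xi^*)=(R_p\times R_p)\,V(p,w,\xi).
\end{equation}

When $|w|=1$, the trial map is constant almost everywhere, and
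\[
V_1=w\cos\psi_\xi(0)+p\sin\psi_\xi(0)\qquad\text{or}\qquad V_1=w,
\]
according to the type. In both cases $V_1$ is a unit vector with $V_1\cdot w\ge0$.

Theorem \ref{th:degree} now gives a zero of $V$, which must have $|w|<1$. By \eqref{eq:refsym} we may take $\xi_2\ge0$, so that $\psi_\xi$ belongs to the original family.
\end{proof}

\section{\bf Degree theory result}\label{sec:degree}

The next result is a variant of the lemmas in \cite{KS1,K24,KL}. The second equality in \eqref{eq:refsym} plays the role of the reflection symmetry in those papers, and the first accounts for the sign of the profile.

\begin{theorem}[Reflection-symmetric fields must vanish]\label{th:degree}
Suppose $V:\cN\to\R^{n+1}\times\R^{n+1}$ is continuous and satisfies \eqref{eq:refsym}. If $V_1$ is never a nonpositive multiple of $w$ when $|w|=1$, then $V$ has a zero.
\end{theorem}

\begin{proof}
The commuting involutions
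\[
(p,w,\xi)\mapsto(p,w,-\xi),\qquad(p,w,\xi)\mapsto(-p,w,\xi^*)
\]
generate a group $G$ of order $4$ that acts freely on $\cN$. Let each of them act on the fibers of $\cN\times\R^{2n+2}$ by $R_p\times R_p$. The quotient is a vector bundle of rank $2n+2$ over $\cN/G$, which is a compact manifold with boundary of dimension $2n+2$. Its sections are precisely the fields satisfying \eqref{eq:refsym}.

For a section with no zeros on the boundary, count the zeros of a close smooth approximation that is transverse to the zero section. The parity of this count is invariant under homotopies that have no zeros on the boundary \cite[Chapter 5]{Hi}. It is even if the section never vanishes.

Fix a unit vector $e\in\R^{n+1}$ and consider the model field
\[
V^0(p,w,\xi)=\big(w+\xi_0p,\ \ e-(e\cdot p)p+\xi_1(e\cdot p)p\big),
\]
which satisfies \eqref{eq:refsym}. It vanishes exactly when $w=0$, $p=\pm e$ and $\xi=(0,0,\pm1)$. These four points form one orbit of $G$. At the zeros with $p=e$, the derivative is
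\[
(\delta p,\delta w,\delta\xi)\mapsto(\delta w+\delta\xi_0\,e,\ -\delta p+\delta\xi_1\,e),\qquad \delta p,\delta w\perp e,
\]
which is invertible. So $V^0$ has odd parity.

The field $(w,0)$ also satisfies \eqref{eq:refsym}. The straight-line homotopies from $V$ to $(w,0)$ and from $(w,0)$ to $V^0$ have nonzero first component when $|w|=1$. Hence $V$ has odd parity too, and must vanish somewhere.
\end{proof}

\appendix

\section{\bf The profile problem on the line}\label{sec:profile}

Assume $3\le n\le6$. Put
\[
q=\sech^{n-2}\tau,\qquad F=(\psi')^2+(n-1)\cos^2\psi,\qquad E(\psi)=\int_\R Fq\,d\tau .
\]
The round metric is $\sech^2\tau\,(d\tau^2+d\omega^2)$. Hence $|\nabla U_{\psi,p}|^2=F\cosh^2\tau$ and $\int|\nabla U_{\psi,p}|^2=\sigma_{n-1}E(\psi)$. The Euler--Lagrange equation of $E$ is \eqref{eq:ode}.

Along a solution, the quantity $D=(n-1)\cos^2\psi-(\psi')^2$ satisfies
\begin{equation}\label{eq:D}
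D'=-2(n-2)(\tanh\tau)(\psi')^2 ,
\end{equation}
and therefore, for every smooth function $\eta$,
\begin{equation}\label{eq:inner}
(q\eta D)'=(q\eta)'F-2q\eta'(\psi')^2 .
\end{equation}

Call a solution of \eqref{eq:ode} on $\R$ \emph{two-nodal} if it takes values in $(-\pi/2,\pi/2)$ and has exactly two zeros.

\begin{proposition}[The two-nodal solution]\label{pr:profile}\
\begin{enumerate}
\item[(a)] Up to sign there is exactly one two-nodal solution $\psi_*$. It is even, and $U_*$ is a smooth harmonic map.
\item[(b)] One has $\nu_3(|\nabla U_*|^2)\ge1$, and the kernel of $-\Delta-|\nabla U_*|^2$ is spanned by the components of $U_*$.
\item[(c)] There is an admissible family with $E(\psi_{a,b})\le E(\psi_*)$ for all $(a,b)$, and equality holds only when $\psi_{a,b}=\pm\psi_*$.
\end{enumerate}
\end{proposition}

The proof minimizes between prescribed zeros and then varies the zeros, in the manner of Nehari \cite{Ne}. The two energy comparisons in Step 5 are one-dimensional cases of arguments of El Soufi \cite{E} and El Soufi and Lejeune \cite{EL}.

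\begin{proof}
\noindent\boxed{\text{Step 1 --- minimize with prescribed zeros.}}
For $-\infty\le a\le b\le\infty$ let
\[
m(a,b)=\min\{E(\psi):\psi(a)=\psi(b)=0\},
\]
where an infinite $a$ or $b$ imposes no condition. The minimum exists by the direct method, and the problem splits over the intervals cut out by $a$ and $b$.

Since $E$ is invariant under $\psi\mapsto-\psi$ and $\psi\mapsto\pi-\psi$, the restriction $|\psi|\le\pi/2$ costs nothing. So minimizers solve \eqref{eq:ode} on each interval, and so do their absolute values. On an interval with a finite endpoint, uniqueness for the initial value problem shows that either $\psi\equiv0$ or $0<|\psi|<\pi/2$ throughout the interior. If there is no condition at all, the minimizers are $\pm\pi/2$.

On a half-line, $\psi\equiv0$ is not a minimizer. Indeed, $q$ is asymptotic to a multiple of $e^{-(n-2)|\tau|}$ and $(n-2)^2<4(n-1)$. Hence the second variation $\int_\R((\eta')^2-(n-1)\eta^2)q\,d\tau$ is negative for some $\eta$ supported in the half-line. This is where we use $n\le6$.

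On each interval the minimizer is unique up to sign. Given two nonnegative minimizers $\psi_1$ and $\psi_2$ on an interval with a finite endpoint, define $\psi$ by $\sin^2\psi=(\sin^2\psi_1+\sin^2\psi_2)/2$. For $h=\sqrt{(h_1^2+h_2^2)/2}$ we have the standard convexity inequality
\[
(h')^2\le\tfrac12\big((h_1')^2+(h_2')^2\big),
\]
with equality only where $h_1h_2'=h_2h_1'$. Apply it to the sines and to the cosines, whose squared derivatives add up to $(\psi')^2$. The energy of $\psi$ is at most the average of the two energies, so equality must hold. Thus $\cos\psi_1/\cos\psi_2$ is constant, and it equals $1$ at the endpoint.

Let $\psi_{a,b}$ be the minimizer that is $\ge0$ on $(a,b)$ and $\le0$ elsewhere.

\smallskip\noindent\boxed{\text{Step 2 --- construct the family.}}
Suppose $(a_j,b_j)\to(a,b)$. For a large fixed $L$, the profiles
\[
\min\{|\psi_{a,b}(\tau)|,\ L|\tau-a_j|,\ L|\tau-b_j|\}
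\]
are competitors for $m(a_j,b_j)$, and their energies tend to $m(a,b)$. To see this, note that near a finite limiting zero the profile changes only on a set whose length tends to $0$, while near a zero that escapes to infinity the weight $q$ tends to $0$.

Weak compactness, lower semicontinuity and uniqueness now show that $m$ is continuous and that $\psi_{a_j,b_j}\to\psi_{a,b}$ locally uniformly. Because the energies converge, the derivatives converge strongly in $L^2(q\,d\tau)$.

For finite $a>b$, set
\[
\psi_{a,b}=\min\{\psi_{c,c},\,-\arctan(a-b)\},\qquad c=(a+b)/2,
\]
and define the remaining profiles by (iv). The truncation does not increase either term of $F$, and so $E(\psi_{a,b})\le m(c,c)$. The resulting family is continuous, since $\psi_{c,c}\to-\pi/2$ locally uniformly as $c\to\pm\infty$. Conditions (ii) and (iii) follow from uniqueness. Thus the family is admissible, and its largest energy is $\max m$.

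\smallskip\noindent\boxed{\text{Step 3 --- maximize over the zeros.}}
If at most one zero is prescribed, then by Step 1 the minimizers have no other zero. Prescribing another one therefore strictly increases $m$. Hence any maximum point of $m$ has $-\infty<a<b<\infty$. We claim that $\psi=\psi_{a,b}$ is then two-nodal.

Take $\eta\in C_c^\infty(\R)$. Let $\gamma_t(\tau)=\tau+t\eta(\tau)$, and let $\psi_t$ be the member of the family with zeros at $\gamma_t(a)$ and $\gamma_t(b)$. Then $\psi_t\circ\gamma_t$ vanishes at $a$ and $b$. A change of variable gives
\[
m(a,b)\le E(\psi_t\circ\gamma_t)=E(\psi_t)-tS(\psi_t)+O(t^2),
\]
where $S$ denotes the integral over $\R$ of the right side of \eqref{eq:inner}. We have $E(\psi_t)\le m(a,b)$, and $S(\psi_t)\to S(\psi)$ by Step 2. Letting $t\to0$ from both sides shows $S(\psi)=0$.

By \eqref{eq:inner}, applied on each of the three intervals, $D$ has no jump at $a$ or $b$. Hence neither does $|\psi'|$. The two outer pieces have nonzero slope there and the signs alternate. So $\psi$ is of class $C^1$, and it is a two-nodal solution.

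\smallskip\noindent\boxed{\text{Step 4 --- find the spectrum of a two-nodal solution.}}
Let $\psi$ be any two-nodal solution, with zeros $a<b$, and write $U=U_{\psi,p}$. By \eqref{eq:D}, the function $D$ strictly decreases as $|\tau|$ increases. It must stay positive, for otherwise $|\psi'|$ would eventually be bounded away from $0$.

It follows from \eqref{eq:D} that $\psi'$ is square integrable. Since $\psi''$ is bounded, $\psi'\to0$ as $\tau\to\pm\infty$. Therefore $(n-1)\cos^2\psi$ has limits less than $D(0)\le n-1$, and so $\psi$ has nonzero limits. Equation \eqref{eq:ode} forces them to be $\pm\pi/2$.

Thus $U$ is continuous and has finite energy. It is weakly harmonic across the poles, which have zero capacity. Hence it is smooth, with $-\Delta U=|\nabla U|^2U$.

Consider the quadratic form
\[
Q(u)=\int\big(|\nabla u|^2-|\nabla U|^2u^2\big),
\]
which splits over spherical harmonics in $\omega$.
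\begin{itemize}
\item In degree $1$, the zero modes $\omega_i\cos\psi$ have positive radial part. They are ground states, and so $Q\ge0$ there. In higher degrees $Q$ is strictly positive.
\item In degree $0$, the zero mode $\sin\psi$ is the Dirichlet ground state of each of its three nodal domains. So $Q\ge0$ on functions of $\tau$ that vanish at $a$ and $b$.
\end{itemize}
Hence $Q\ge0$ on a subspace of codimension $2$, which means $\nu_3(|\nabla U|^2)\ge1$. In each degree, the radial solutions that are regular at a pole form a one-dimensional space. So the components of $U$ span the kernel.

If another profile vanishes at $a$ and $b$, then the components of the corresponding map $\widetilde U$ lie in that subspace. Since $|\widetilde U|=1$,
\[
\int|\nabla\widetilde U|^2-\int|\nabla U|^2=\sum_iQ(\widetilde U_i)\ge0 .
\]
Therefore $E(\psi)=m(a,b)$.

\smallskip\noindent\boxed{\text{Step 5 --- prove symmetry and uniqueness.}}
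Keep $\psi$ as in Step 4. For $t\ne0$, let
\[
\eta(\tau)=\int_0^t\frac{q(\tau+s)}{q(\tau)}\,ds .
\]
Then $(q\eta)'=q(\tau+t)-q(\tau)$, and $\eta'<0$ because $q$ is strictly log-concave. Integrating \eqref{eq:inner} gives
\[
E(\psi(\cdot-t))-E(\psi)=2\int_\R q\eta'(\psi')^2\,d\tau<0 .
\]
If $a+b\ne0$, then taking $t=-(a+b)$ shows $m(-b,-a)<m(a,b)$. That is impossible, because $q$ is even. So $a=-b$, and $\psi$ is even by the uniqueness in Step 1.

Next let $h=U\cdot p=\sin\psi$ and $0<|s|<1$. Since $-\Delta h=|\nabla U|^2h$, integrating $\Delta\log(1+sh)$ gives
\[
\int\frac{sh|\nabla U|^2}{1+sh}=-\int\frac{s^2|\nabla h|^2}{(1+sh)^2}.
\]
Also $(1+sh)^2-(1-s^2)=2sh(1+sh)+s^2(1-h^2)$. Therefore
\begin{align*}
\int|\nabla U|^2-\int|\nabla(A_s\circ U)|^2
&=s^2\int\frac{(1-h^2)|\nabla U|^2-2|\nabla h|^2}{(1+sh)^2}\\
&=s^2\int\frac{D\cos^2\psi\,\cosh^2\tau}{(1+sh)^2}>0 .
\end{align*}
Given $c>0$ with $c\ne b$, choose $s=-\sin\psi(c)$. The profile of $A_s\circ U$ vanishes at $\pm c$, and so
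\[
m(-c,c)<E(\psi)=m(-b,b).
\]

Thus $b$ is the unique maximum point of $c\mapsto m(-c,c)$. All two-nodal solutions therefore have the same zeros, and they agree up to sign by Step 1. Since Step 3 produced such a solution, parts (a) and (b) are proved. Part (c) follows because, by Step 3, every maximum point of $m$ yields $\pm\psi_*$.
\end{proof}

\end{document}
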